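\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\ve{\varepsilon}
\def\HH{\operatorname{HH}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Der{\operatorname{Der}}
\def\GL{\operatorname{GL}}

\title{Unobstructed Deformations of Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an Artin-Schelter regular algebra over a field of characteristic zero, of any
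dimension and with generators in any degrees, that is a finite module over its center. We prove a
Bogomolov-Tian-Todorov theorem for $A$: the graded deformations to which the center lifts are
unobstructed. In particular, every first order graded deformation that induces the zero Poisson
bracket on the center extends to all orders. By interpolating between roots of unity we then attach to
every skew polynomial ring, finite over its center or not, a smooth formal family of regular algebras
whose tangent space can be read off from the commutation matrix. For skew polynomial rings
satisfying an explicit non-resonance condition these families account for all deformations. The moduli space
of quantum projective spaces is reduced at such a point, its tangent cone is an explicit union of linear
spaces, and we find all the irreducible components through the point. As an application we obtain,
for every $n\ge 5$, a new component whose generic member is a regular algebra of dimension $n$ and PI degree
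$3\cdot 2^{\lfloor n/2\rfloor}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Artin-Schelter regular algebras are the homogeneous coordinate rings of non-commutative projective
spaces. Those of dimension 3 that are generated in degree one were classified in \cite{AS} and \cite{ATV}. In higher dimensions they have
mostly been found one family at a time. Among them are the elliptic algebras of Odesskii and Feigin
\cite{OF}, the graded Clifford algebras \cite{LeB}, and the cocycle twists of Sklyanin algebras studied
by Chirvasitu and Smith \cite{CS} and by Davies \cite{Dav}. One would like to know the irreducible
components of the space of all of them.

The difficulty is that this space is cut out by too many equations. A quadratic deformation of the
polynomial ring on 4 variables has 60 coefficients subject to 80 conditions, and the excess grows
with the number of variables. It is easy to compute the first order deformations of a given
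algebra, and hard to decide which of them are tangent to families.

\subsection{}
Suppose the regular algebra $A$ is a finite module over its center $Z$. Graded Clifford algebras have this
property. So do the 4-dimensional Sklyanin algebras whose translation automorphism has finite order \cite{ST},
and their twists in \cite{CS}. A first order graded deformation $\mu\in\HH^2(A)_0$ induces a
Poisson bracket $\{z,z'\}=\mu(z,z')-\mu(z',z)$ on $Z$. Call a deformation {\sf centered} if every
element of $Z$ lifts to a central element.

Our main result, Theorem \ref{thm.main}, says that in characteristic zero {\it the centered deformations of $A$ form a smooth
formal scheme whose tangent space consists of all $\mu$ with zero Poisson bracket.} Nothing is assumed about the
dimension of $A$, the degrees of its generators and relations, or its Nakayama automorphism. The
obstruction space $\HH^3(A)_0$ need not be zero.

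\subsection{}
The proof has three steps. In \S\ref{se.prelims} we find a single central element $W$ that lifts
exactly when the whole center does. In \S\ref{se.CY} we treat a Calabi-Yau algebra together with a central element
having an isolated singularity. By Koszul duality such a pair gives a smooth and proper dg category, and
non-commutative Hodge theory shows that its tangent spaces do not jump in families. In \S\ref{se.main}
we reduce to that case by adjoining variables.

\subsection{}
The theorem also produces algebras that are not finite over their centers. Let $A_q$ be the skew polynomial
ring with relations $x_ix_j=q_{ij}x_jx_i$. Consider the flat first order deformations obtained by changing a single relation to
$$
x_ix_j-q_{ij}x_jx_i\;=\;\ve f,
$$
where $f$ is a monomial in the other variables and the Laurent monomial $fx_j^{-1}x_i^{-1}$ is not central. Theorem \ref{thm.skew}
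shows that, {\it for every matrix $q$, all these deformations are simultaneously unobstructed.} When the
$q_{ij}$ are roots of unity this comes from Theorem \ref{thm.main}. We pass to arbitrary $q$ by constructing the
deformation inside the quantum torus.

\subsection{}
In \S\ref{se.moduli} the generators have degree one. We call $q$ non-resonant if certain short Laurent monomials
are not central. This is a Zariski open condition, and it holds for many matrices of roots of
unity, for example when $q_{ij}=-1$ for all $i\ne j$. Theorem \ref{thm.local} describes the moduli space at a non-resonant $A_q$. {\it It is reduced there,
its tangent cone is an explicit union of linear spaces, and its irreducible components through $A_q$ are
the closures of families given by Theorem \ref{thm.skew}.} Finding these components is therefore
a matter of linear algebra.

In \S\ref{se.examples} we carry this out in one series of examples. We twist graded Clifford algebras by
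$(\ZZ/3)^2$, in the manner of \cite{CS}, and find that the twists acquire four additional
deformations. The resulting algebras fill out a component in each dimension $n\ge 5$.

\subsection{}
The closest earlier work is that of Matviichuk, Pym, and Schedler \cite{MPS}. They prove that the non-toric
deformations of $A_q$ are simultaneously unobstructed, and obtain components of the moduli space, when $A_q$ is
Calabi-Yau, $n$ is odd, and $q$ is the exponential of a suitably generic matrix of corank one. In that case the
deformed relations form disjoint chains and cycles, which they treat by filtered deformations and by
the algebras of \cite{OF}. Their families are analytic and explicit. Ours are formal, but we allow any $n$,
roots of unity, and any pattern of deformed relations.

Deformations of the commutative polynomial ring are governed by Poisson structures \cite{Kon}, and Pym used
this to classify the Calabi-Yau ones in four variables \cite{Pym}. In \cite{BILN} a number of known 4-dimensional families are shown to
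be components by computing tangent spaces. Particular deformations of orbifolds with discrete torsion to which the center lifts appear in
\cite{BL} and \cite{CGW}.

The lifting argument in \S\ref{sse.T1} is that of Ran and Kawamata \cite{Ran}, \cite{Kaw}. Unobstructedness for
smooth and proper Calabi-Yau categories is due to Katzarkov, Kontsevich, and Pantev \cite{KKP}; see also
\cite{Iw} and \cite{Tu2}. Our algebras are not proper, and the Hodge-theoretic input we use is Mathew's relative form
\cite{Mat} of Kaledin's degeneration theorem \cite{Kal}. The dg category in \S\ref{se.CY} is modelled on the
descriptions of matrix factorizations in \cite{Dyc} and \cite{Tu1}.

\subsection{}
These results fall short of a classification. They do not describe the full moduli space at a resonant $A_q$, such as the polynomial ring,
and Theorem \ref{thm.local} only sees components that contain a non-resonant $A_q$. We also do not prove that the components
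listed there are pairwise distinct.

\section{Preliminaries}
\label{se.prelims}

Throughout, $k$ is a field of characteristic zero.

\subsection{}
A {\sf regular algebra} of dimension $d$ and Gorenstein parameter $\ell$ is a noetherian connected graded
$k$-algebra $A$ of global dimension $d$ such that $\Ext^*_A(k,A)$ is $k(\ell)$, placed in cohomological degree $d$. A subscript
on a Hochschild cohomology group denotes internal degree. Until the end of \S\ref{se.main}, $A$ is a regular algebra that is a finite module over
its center $Z$. Then $Z$ is finitely generated by the Artin-Tate lemma. By a theorem of Stafford and Zhang \cite{SZ}, $A$ is a domain and a
maximal order in its division ring of fractions.

\begin{lemma}\label{lem.der}
Restriction $\HH^1(A)\to\Der(Z)$ is injective, so $\HH^1(A)$ is a torsion-free $Z$-module. A degree
zero derivation of $A$ that kills a subalgebra of $Z$ over which $Z$ is finite is zero.
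\end{lemma}
\begin{proof}
By the Skolem-Noether theorem, a derivation that kills $Z$ is $[u,-]$ for some $u$ of reduced trace zero in the division ring of
fractions. It is an endomorphism of the finite $Z$-module $A$, so its eigenvalues are integral over $Z$. They are the
differences of the eigenvalues of $u$. The eigenvalues of $u$ sum to zero, so they too are integral, and hence so is $u$.
Since $uA\subseteq Au+A$, the sum $\sum_iAu^i$ is a ring that is finite over $Z$. By maximality, $u\in A$. This proves the first sentence.

A derivation as in the second sentence kills $Z$ because the characteristic is zero. It is therefore $[u,-]$ with $u\in A_0=k$.
\end{proof}

\subsection{Centered deformations}\label{sse.centered}
Let $(R,\fm)$ be an artinian local $k$-algebra with residue field $k$. A {\sf deformation} of $A$ over $R$ is a graded $R$-algebra $A_R$,
free in each degree, with an isomorphism $A_R\otimes_Rk\cong A$. Lifts of homogeneous elements are always taken to be homogeneous. We call $A_R$ {\sf centered} if
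$Z(A_R)\to Z$ is onto.

In each degree, $Z(A_R)$ is the kernel of the matrix that takes commutators with the generators. The deformation
is centered if and only if all minors of these matrices whose size exceeds the rank modulo $\fm$ vanish. In that case $Z(A_R)$
is a free direct summand of the $R$-module $A_R$. Since $\dim_k\HH^2(A)_0<\infty$, $A$ has a miniversal formal deformation. The minors cut out a closed
subscheme of its base, which we call the {\sf centered locus}.

Let $R'\to R$ be a small extension, i.e., a surjection whose kernel $J$ is killed by the maximal ideal of $R'$. Let $A_{R'}$ be a deformation whose reduction $A_R$ is centered. Given $z\in Z$,
lift it to $Z(A_R)$ and then to an element $\tilde z\in A_{R'}$. The commutator $[\tilde z,-]$ induces a derivation $A\to A\otimes J$ whose class does not depend on the choices. This defines a
degree zero derivation
\begin{equation}\label{eq.theta}
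\theta:Z\longrightarrow \HH^1(A)\otimes J,
\end{equation}
and $\theta(z)=0$ if and only if $z$ has a central lift in $A_{R'}$. For a first order deformation, $\theta(z)$ restricts to
$\{z,-\}$ on $Z$. By Lemma \ref{lem.der}, the tangent space to the centered locus is
$$
T(A)\;:=\;\{\mu\in\HH^2(A)_0\;|\;\mu(z,z')=\mu(z',z)\hbox{ for all }z,z'\in Z\}.
$$

\begin{lemma}\label{lem.test}
Let $z_1,\ldots,z_d\in Z_N$ be a homogeneous system of parameters, let $a\gg0$, and put $W=\sum c_iz_i^a$ where the $c_i$ are non-zero scalars.
A deformation of $A$ is centered if and only if $W$ has a central lift in it. The same $a$ works over every extension field of $k$.
\end{lemma}
\begin{proof}
Embed the finitely generated torsion-free module $\HH^1(A)$ in a graded free $k[z_1,\ldots,z_d]$-module of finite rank. Take $a$ so large that the coordinates
of all elements of $\HH^1(A)_N$ have degree less than $a-1$ in the $z_i$.

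Suppose $W$ has a central lift. By induction on the length of the base we may assume we are in the situation of \eqref{eq.theta}. Then
$\sum c_iz_i^{a-1}\theta(z_i)=0$. No monomial occurs in two different summands, so $\theta(z_i)=0$ for all $i$. Since $Z$ is finite over
$k[z_1,\ldots,z_d]$ and $\HH^1(A)$ is torsion-free, $\theta=0$.
\end{proof}

\subsection{The Nakayama automorphism}
By \cite[Lem. 1.2]{RRZ}, $A$ has a finite resolution by finitely generated graded free bimodules, and $\Ext^*_{A^e}(A,A^e)$ is $A_\nu(\ell)$, placed in cohomological degree $d$,
for a unique graded automorphism $\nu$. The resolution lifts to every deformation $A_R$. By Nakayama's lemma the same description holds for $A_R$, with an
automorphism $\nu_R$ lifting $\nu$. A central element acts in the same way on the two sides of $A_R$, and hence on the two sides of this Ext group. Thus $\nu_R$
fixes $Z(A_R)$. We say that $A_R$ is {\sf Calabi-Yau} if $\nu_R=1$.

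\begin{lemma}\label{lem.rigid}
The automorphism $\nu$ has finite order. If $\nu^m=1$ and a homogeneous system of parameters for $Z$ lifts to $Z(A_R)$, then $\nu_R^m=1$.
\end{lemma}
\begin{proof}
The graded $Z$-algebra automorphisms of $A$ form an algebraic group. Its Lie algebra is zero by Lemma \ref{lem.der}, so it is finite. If $\nu_R^m\equiv1$
modulo $\fm^i$, with $i\ge1$, then $\nu_R^m-1$ induces a degree zero derivation $A\to A\otimes\fm^i/\fm^{i+1}$ that kills the parameters. It is zero by Lemma \ref{lem.der}.
\end{proof}

\section{Calabi-Yau algebras with a central element}
\label{se.CY}

In this section $k$ is algebraically closed, and $B$ is a regular algebra of dimension $e\ge5$ and Gorenstein parameter $M$ that is finite over its center.
We call a non-zero central element $W\in B_M$ {\sf nonsingular} if, for every $c\in k$, every simple $B/(W-c)$-module other than the trivial module has finite
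projective dimension over $B/(W-c)$. We write $R_r=k[t]/(t^{r+1})$.

\begin{proposition}\label{prop.CY}
Let $R=R_r$ with $r\ge1$. Let $B_R$ be a Calabi-Yau deformation of $B$ and let $W_R$ be a central lift of a nonsingular element $W\in B_M$. Then $B_R$ extends to a
deformation over $R_{r+1}$ in which $W_R$ has a central lift.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Two complexes}
Write $\bar B=(B_R)_{\ge1}$. Let $C_p=B_R\otimes_R\bar B^{\otimes p}$ and $C^p=\Hom_R(\bar B^{\otimes p},B_R)$ be the normalized Hochschild chains and cochains, with their usual differentials $b$ and $\delta$. Define
$$
\iota[a_1|\cdots|a_p]\;=\;\sum_{i=0}^p(-1)^i[a_1|\cdots|a_i|W_R|a_{i+1}|\cdots|a_p].
$$
We let $\iota$ act on chains through the second factor, and put $\partial f=f\circ\iota$ for a cochain $f$. We have $\iota^2=0$. Since $W_R$ is central,
$b\iota+\iota b=0$ and $\delta\partial+\partial\delta=0$. We therefore have complexes
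$$
\cK^p=\prod_{s\ge0}(C^{p-2s})_{sM}\qquad\hbox{and}\qquad K_p=\prod_{s\ge0}(C_{p+2s})_{sM}
$$
with differentials $\delta+\partial$ and $b+\iota$. A pair $(\mu,-v)\in\cK^2$ is a cocycle exactly when adding $\ve\mu$ to the
product keeps it associative, and makes $W_R+\ve v$ central, modulo $\ve^2$.

\begin{lemma}\label{lem.duality}
There is an isomorphism $H^2(\cK)\cong H_{e-4}(K)$ that is compatible with reduction from $R_r$ to $R_{r-1}$.
\end{lemma}
\begin{proof}
For $f\in C^p$ let $f\cap a_0[a_1|\cdots|a_m]=a_0f(a_1,\ldots,a_p)[a_{p+1}|\cdots|a_m]$. Separating the faces and insertions that affect the arguments of $f$
from the others gives
\begin{equation}\label{eq.cap}
f\cap(b+\iota)c\;=\;\big((\delta+\partial)f\big)\cap c+(-1)^p(b+\iota)(f\cap c).
\end{equation}
Since $B_R$ is Calabi-Yau, Van den Bergh duality \cite{VdB}, \cite{Lam} provides a cycle $\omega_1\in(C_e)_M$ such that $-\cap\omega_1$ induces isomorphisms
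$\HH^p(B_R)_j\cong\HH_{e-p}(B_R)_{j+M}$. In particular there is no Hochschild homology above degree $e$. We can therefore solve
$b\omega_{s+1}=-\iota\omega_s$ successively. This gives a cycle $\omega=\sum_{s\ge1}\omega_s$ of degree $e-2$ in the subcomplex $K^+\subseteq K$ of terms with $s\ge1$.

By \eqref{eq.cap}, $f\mapsto f\cap\omega$ is, up to sign, a chain map $\cK^p\to K^+_{e-2-p}$. It is a quasi-isomorphism on the graded pieces of the complete filtrations by $s$, so it is a
quasi-isomorphism. Finally, $K/K^+$ is $R$ placed in degree zero, and $e-4\ge1$. Over $R_{r-1}$ we use the reduction of $\omega$.
\end{proof}

\subsection{The Koszul dual}
Let $S=R[\beta^{\pm1}]$, where $\beta$ has cohomological degree 2 and weight $M$. Let $N$ be a graded $B_R$-bimodule that is bounded below and free of finite rank over $R$ in each degree, and on which the two actions of $W_R$ agree. Then $W_R$ is central in the square-zero extension $\bar B\oplus N$.

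Form the tensor algebra over $S$ on the graded dual of $\bar B\oplus N$. The dual of an element of degree $j$ is given cohomological degree one and weight $j$. Add the
transpose of the bar differential
$$
[a_1|\cdots|a_p]\;\longmapsto\;\sum_{i=1}^{p-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_p]
$$
to $\beta$ times the transpose of $\iota$. The sum is a square-zero derivation of degree one and weight zero. The words with no letter from $N^*$ form a dg algebra $E$. The words with exactly
one such letter form a dg $E$-bimodule $F(N)$.

The functor $F$ is contravariant and exact. Filtering $N^*$ by weight shows that $F(N)$ is semi-free over $E\otimes_SE^{\rm op}$. Since $E$ is a tensor algebra, $F(B_R)[1]$ is the standard two-term resolution
of the bimodule $E$. Its generator dual to $1\in B_R$ maps to $1\in E$.

\begin{lemma}\label{lem.perfect}
After reduction modulo $t$, $E$ is a perfect weight-graded $E\otimes_SE^{\rm op}$-module.
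\end{lemma}
\begin{proof}
We work over $k$. Let $P=B^e/(W\otimes1-1\otimes W)=B\otimes_{k[W]}B^{\rm op}$. The functor $F$ is defined on finitely generated graded $P$-modules.

{\bf Step 1: $F(P)$ is acyclic.}
Filter $F(P)$ by the exponent of $\beta$. In each weight this is an exhaustive ascending filtration that starts at zero. The first page of its spectral sequence is $\Tor^{B^e}(k,P)^*\otimes S$.
The element $W\otimes1-1\otimes W$ is not a zero divisor, so $\Tor^{B^e}(k,P)$ has dimension two. In the two-sided bar complex it has basis $[1]$ and $[W|1]-[1|W]$, where $1\in P$. The second
element is $\iota[1]$. Hence the next page is zero.

{\bf Step 2: central elements act nilpotently.}
Let $z\in Z(B)$ be homogeneous of positive degree, and view it in $P$ as $z\otimes1$. A simple $P[z^{-1}]$-module has the form $V_1\otimes V_2$, where $V_1$ and $V_2$ are simple, $W$ acts on both as the same scalar $c$, and $V_1$
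is non-trivial. Since $W$ is nonsingular, $V_1\otimes V_2$ has a finite resolution by summands of sums of copies of
$$
B/(W-c)\otimes V_2\;=\;P\otimes_{B^{\rm op}}V_2.
$$
This module has finite projective dimension because $P$ is free over $B^{\rm op}$. Thus all simple $P[z^{-1}]$-modules have finite projective dimension. As $P[z^{-1}]$ is finite over a noetherian central subring, the same is true of all
its finitely generated modules.

Let $N$ be a finitely generated graded $P$-module. Some graded syzygy $N'$ of $N$ becomes projective when $z$ is inverted, so multiplication by a power $z^s$ on $N'$ factors through a free module.
By Step 1, $F(N)$ is a shift of $F(N')$ in the derived category, and $z^s$ acts on it as zero.

{\bf Step 3: induction.}
We show that $F(N)$ is perfect for every graded subquotient $N$ of the bimodule $B$, by induction on the dimension of its support over $Z(B)$. If $\dim_kN<\infty$, then $F(N)$ is semi-free on a finite basis. Otherwise choose $z$ outside the
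non-maximal associated primes of $N$, and take $s$ as in Step 2. The kernel and cokernel of $z^s$ on $N$ have supports of smaller dimension, so the cone of $F(z^s)$ is perfect. Since $F(z^s)=0$, $F(N)$ is a direct summand of that cone.
\end{proof}

\subsection{Hodge theory}
We use the following result.

\begin{theorem}[{\cite[Thm. 1.3]{Mat}}]\label{thm.Mathew}
If $\cE$ is a smooth and proper dg category over a commutative $\mathbb Q$-algebra $R$, then every $\HH_i(\cE/R)$ is a finitely generated projective $R$-module.
\end{theorem}

\begin{lemma}\label{lem.onto}
Reduction from $R_r$ to $R_{r-1}$ is surjective on the homology of $K$.
\end{lemma}
\begin{proof}
Let $\cE$ be the $R$-linear dg category with objects $0,\ldots,M-1$ in which $\cE(i,j)$ is the weight $j-i$ part of $E$. Filter $\cE(i,j)$ by the exponent of $\beta$. The layers are finite complexes of finitely generated free modules, dual to
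homogeneous pieces of the bar complex of $B_R$. All but finitely many are contractible because $\Tor^B(k,k)$ has finite dimension. Thus $\cE$ is proper.

A weight-graded $E\otimes_SE^{\rm op}$-module $X$ gives the $\cE$-bimodule $(i,j)\mapsto X_{j-i}$. This exact functor sends $E$ to the diagonal. Since $\beta$ is a unit of weight $M$, it sends a free module of rank one to a
sum of $M$ shifted representable bimodules. By Lemma \ref{lem.perfect}, $\cE\otimes_Rk$ is smooth. Derived tensor product with the $t$-adic filtration of $R$ gives every $\cE$-bimodule a finite filtration, compatible with direct sums, whose layers are
$(\cE\otimes_Rk)$-bimodules. Hence the diagonal of $\cE$ is compact too, and $\cE$ is smooth over $R$.

Now compute $\HH_*(\cE/R)$ with the resolution of the diagonal coming from $F(B_R)$. The complex obtained is spanned by the words of weight zero in $B_R^*\otimes_RE$, each labelled by an initial object in $\ZZ/M$. The group $\ZZ/M$ acts on it by translating the label. The
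complex $L$ of coinvariants is a direct summand, so it has free homology by Theorem \ref{thm.Mathew}. Explicitly,
$$
L\;=\;\bigoplus_{p,s\ge0}\Hom_R\big((C_p)_{sM},R\big)\,\beta^{-s},
$$
with differential the transpose of $b+\iota$, up to an overall sign.

The filtration by $s$ shows that $L$ is semi-free over $R$. It is therefore homotopy equivalent to its homology. The reduction map in the statement is
$\Hom_R(L,R_r)\to\Hom_R(L,R_{r-1})$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop.CY}}\label{sse.T1}
Identify $B_R$ with $B\otimes R$ as a graded $R$-module. Write its product as $m=\sum_{i\le r}m_it^i$, and write $W_R=\sum_{i\le r}W_it^i$. Differentiating the associativity and centrality equations with respect to $t$ shows that
$(dm/dt,-dW_R/dt)$ is a 2-cocycle in $\cK$ modulo $t^r$. By Lemmas \ref{lem.duality} and \ref{lem.onto} its class lifts to $R_r$. Coboundaries lift too, so the cocycle itself lifts to a cocycle $(\mu,-v)$ modulo $t^{r+1}$.

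Add terms in $t^{r+1}$ to $m$ and $W_R$ so that their derivatives become $\mu$ and $v$. The associator of the new product, and the commutator with the new element, have zero constant term and zero derivative modulo $t^{r+1}$. They therefore vanish modulo $t^{r+2}$. \qed

\section{Deformations that preserve the center}
\label{se.main}

\begin{theorem}\label{thm.main}
Let $A$ be a regular algebra over a field of characteristic zero that is a finite module over its center. Its centered locus is smooth with tangent space $T(A)$. Consequently, every centered deformation of $A$ lifts to a centered deformation along every
surjection of artinian local $k$-algebras.
\end{theorem}
\begin{proof}
It suffices to show that a centered deformation $A_R$ over $R=R_r$, $r\ge1$, extends to a centered deformation over $R_{r+1}$. Indeed, every tangent vector to the centered locus is then tangent to a formal arc. The lowest order term of any equation for
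the locus inside its tangent space must vanish on all these vectors, so there are no equations.

To find an extension, together with central lifts of the generators of $Z$, is to solve a system of linear equations over $k$. We may therefore enlarge $k$.

{\bf Step 1: adjoining variables.}
Take $z_i\in Z_N$ and $a$ as in Lemma \ref{lem.test}, with $M:=aN$ divisible by the order of $\nu$ and $h:=M-\ell\ge5$. Let
$$
B\;=\;A[y_1;\nu][y_2,\ldots,y_h]\qquad\hbox{and}\qquad B_R\;=\;A_R[y_1;\nu_R][y_2,\ldots,y_h],
$$
where $\deg y_j=1$. Goodman and Kr\"ahmer proved that the Ore extension of a twisted Calabi-Yau algebra by its Nakayama automorphism is Calabi-Yau \cite{GK}; we follow their choice between $\nu$ and $\nu^{-1}$. Thus $B$ is a Calabi-Yau regular algebra of dimension
$d+h\ge5$ and Gorenstein parameter $M$.

By Lemma \ref{lem.rigid}, $\nu_R^M=1$. Hence $Z(A_R)$ and the elements $y_j^M$ are central in $B_R$. In particular $B$ is finite over its center, and Lemma \ref{lem.rigid}, applied to $B$, shows that $B_R$ is Calabi-Yau.

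{\bf Step 2: a nonsingular element.}
Let $c=(c_i,c'_j)$ be indeterminates and put
$$
W=\sum c_iz_i^a,\qquad Y=\sum c_j'y_j^M,\qquad W'=W+Y.
$$
Let $u$ be one of the elements $z_i^a$ or $y_j^M$. Solving for the coefficient of $u$ shows that $B[c][u^{-1}]/(W')$ is a polynomial ring over $B[u^{-1}]$, so it has finite global dimension. That property survives localization and separable
algebraic extension of the ground field. Replace $k$ by the algebraic closure of $k(c)$. Then each $B[u^{-1}]/(W')$ has finite global dimension. Every non-trivial simple $B/(W')$-module is a module over one of these central localizations, so it has finite projective dimension.

Now let $0\ne\gamma\in k$. Adjoining to $B[W'^{-1}]$ a central element $s$ of degree one with $s^M=W'/\gamma$ is an \'etale extension, so the result has finite global dimension. It is isomorphic to $\big(B/(W'-\gamma)\big)[s^{\pm1}]$.
Hence $B/(W'-\gamma)$ has finite global dimension, and $W'$ is nonsingular.

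{\bf Step 3: removing the variables.}
Let $W_R\in Z(A_R)$ lift $W$. By Proposition \ref{prop.CY}, the pair $(B_R,W_R+Y)$ extends to $R_{r+1}$. Grade $B$ and $B_R$ by total degree in the $y_j$, and identify $B_R=\bigoplus A_Ry^\alpha$ with $B\otimes R$ accordingly. The coefficients $\mu$ and $v$ of $t^{r+1}$
in the extended product and central element satisfy equations
$$
\delta\mu=o,\qquad \partial_W\mu+\partial_Y\mu-\delta v=o_W+o_Y
$$
in the Hochschild complex of $B$. Here $\partial_W$ and $\partial_Y$ insert $W$ and $Y$. The right-hand sides are determined by $B_R$, $W_R$, and $Y$. The cochains $o$ and $o_W$ have $y$-degree zero, and $o_Y$ has $y$-degree $M$.

Use subscripts for $y$-degree. The component $\mu_{-M}$ is a cocycle. Since $\Tor_2^B(k,k)$ lives in $y$-degrees at most 2, $\HH^2(B)$ vanishes in $y$-degrees below $-2$. Thus $\mu_{-M}=\delta f$ for some $f$. The components of $y$-degree zero of the equations now read
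$$
\delta\mu_0=o,\qquad \partial_W\mu_0-\delta(v_0+\partial_Yf)=o_W.
$$
Restricted to $A$, they say that $A_R$ extends to $R_{r+1}$ with $W_R$ remaining central. By Lemma \ref{lem.test}, this extension is centered.
\end{proof}

\section{Skew polynomial rings}
\label{se.skew}

\subsection{}\label{sse.weights}
Let $G$ be the torus of $n\times n$ matrices $q$ with $q_{ii}=q_{ij}q_{ji}=1$. For $q\in G(k)$, let $A=A_q$ be generated by $x_1,\ldots,x_n$, of any fixed positive degrees, with relations $x_ix_j=q_{ij}x_jx_i$. Let $\TT$ be the quantum torus
obtained by inverting the $x_i$. For a {\sf weight} $w\in\ZZ^n$ write $x^w=x_1^{w_1}\cdots x_n^{w_n}$. Then
$$
x_mx^w=\chi_m(w)\,x^wx_m\qquad\hbox{where}\qquad \chi_m(w)=\prod_jq_{mj}^{w_j}.
$$
We also regard $\chi_m(w)$ as a character of $G$. Note that $\prod_m\chi_m(w)^{w_m}=1$.

Let $\Theta=\Theta(q)$ be the finite set of weights $w$, with $\deg x^w=0$, for which there are indices $i<j$ such that
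$$
w_i=w_j=-1,\qquad \chi_j(w)\ne1,\qquad\hbox{and}\qquad w_m\ge0\hbox{ and }\chi_m(w)=1\hbox{ for all }m\ne i,j.
$$
We call $\{i,j\}$ the {\sf edge} of $w$. The element $x^wx_ix_j$ is a multiple of a monomial in the other variables.

The Koszul bimodule resolution computes $\HH^*(A,\TT)$ as follows; compare \cite[\S2]{MPS}. In weight $w$ the complex is the exterior algebra on symbols $D_1,\ldots,D_n$. The element $D_{i_1}\cdots D_{i_p}$ stands for the cochain whose
$\{i_1,\ldots,i_p\}$-component is $x^wx_{i_1}\cdots x_{i_p}$. The differential is, up to sign, multiplication by
\begin{equation}\label{eq.Koszul}
\sum_m\big(1-\chi_m(w)\big)D_m.
\end{equation}
The complex for $\HH^*(A)$ is spanned by those basis elements whose value lies in $A$.

\subsection{Frames}
A {\sf frame} over $R$ is a list of homogeneous lifts $X_i\in\TT\otimes R$ of the $x_i$ such that every $X_iX_j-q_{ij}X_jX_i$ lies in the $R$-span of the ordered monomials $X^\alpha$, $\alpha\in\NN^n$. That span is a free
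direct summand of $\TT\otimes R$, and the coefficients that occur lie in $\fm$. Since $\fm$ is nilpotent, the span is a subalgebra. It is a deformation $A_R$ of $A$.

Let $R'\to R$ be a small extension with kernel $J$, and lift the $X_i$ arbitrarily. The elements $X_iX_j-q_{ij}X_jX_i$, taken modulo the span of the ordered monomials, form a Koszul 2-cochain with values in $(\TT/A)\otimes J$. Changing the lifts changes it by an arbitrary coboundary.
Thus the frame lifts if and only if this cochain, the {\sf obstruction}, is a coboundary.

\begin{lemma}\label{lem.frames}
Suppose all the $q_{ij}$ are roots of unity. Then every frame spans a centered deformation, and every frame lifts along every small extension.
\end{lemma}
\begin{proof}
The $X_i^{\pm1}$ generate $\TT\otimes R$, so $Z(A_R)\subseteq Z(\TT)\otimes R$. To prove the first claim, use induction on the length of the base and consider \eqref{eq.theta}. The lift $\tilde z$ is the sum of a central element and an element of $\TT\otimes J$. Hence $\theta(z)$ kills $Z$,
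and $\theta=0$ by Lemma \ref{lem.der}.

The algebra $A$ is finite over its center. By Theorem \ref{thm.main}, $A_R$ lifts to a centered deformation $A_{R'}$. Lift the inclusion $A_R\subseteq\TT\otimes R$ to a graded $R'$-linear map $\psi:A_{R'}\to\TT\otimes R'$. Since $Z(A_{R'})$ is a free summand, we can arrange that $\psi$ sends it into $Z(\TT)\otimes R'$.
The Hochschild cocycle $f(a,b)=\psi(a)\psi(b)-\psi(ab)$, which has values in $\TT\otimes J$, is then symmetric on $Z\times Z$.

By \eqref{eq.Koszul}, the weight $w$ part of $\HH^2(A,\TT)$ has dimension $\binom n2$ if $x^w$ is central, and is zero otherwise. In the first case consider the cocycles $x^w\,(x_i\partial_{x_i})\cup(x_j\partial_{x_j})$ for $i<j$. They are separated by the functionals
$$
g\;\longmapsto\; g(x_i^N,x_j^N)-g(x_j^N,x_i^N),
$$
where $N$ is a common order of the $q_{ij}$, and these functionals kill coboundaries. So the cocycles form a basis, and the functionals detect every class. Therefore $f$ is a coboundary, and $\psi$ can be corrected to an algebra homomorphism. It sends lifts of the $X_i$ to a frame over $R'$.
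\end{proof}

\begin{theorem}\label{thm.skew}
Let $q\in G(k)$ be arbitrary. There is a formal deformation of $A_q$ over $k[[\ve_w\;|\;w\in\Theta]]$ with relations
$$
x_ix_j-q_{ij}x_jx_i\;=\;\sum_{w\ {\rm with\ edge}\ \{i,j\}}\ve_w\,x^wx_ix_j\;+\;O(\ve^2),\qquad i<j.
$$
It is a subalgebra of $\TT[[\ve]]$.
\end{theorem}
\begin{proof}
Let $H\subseteq G$ be the common kernel of all the characters that are trivial at $q$. It is reduced, and its torsion points over $\bar k$ are dense in it. Let $\cO$ be the local ring of $H$ at $q$. Every $1-\chi_m(w)$ is either zero or a unit in $\cO$. After rescaling the $D_m$, the
differential \eqref{eq.Koszul} over $\cO$ has constant coefficients in each weight. In particular, the Koszul 2-cochains with values in $\TT/A$, modulo coboundaries, form a free $\cO$-module in each weight.

We construct compatible frames over the rings $\cO[\ve]/(\ve)^r$ in the quantum torus over $\cO$. For $r=2$, add
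$$
\ve_w\big(1-\chi_j(w)\big)^{-1}x^wx_i
$$
to $x_i$ for each $w\in\Theta$ with edge $\{i<j\}$. This contributes $\ve_wx^wx_ix_j$ to $X_iX_j-q_{ij}X_jX_i$, and nothing to the other relations.

Suppose we have a frame modulo $(\ve)^r$. It has finitely many coefficients, and its obstruction involves finitely many weights, so all the data are defined on a neighborhood of $q$ in $H$. By Lemma \ref{lem.frames}, the class of the obstruction vanishes at every
torsion point of that neighborhood. It is a section of a free module, so it is zero. Thus the frame lifts. Finally, specialize to $q$.
\end{proof}

\section{The moduli space near $A_q$}
\label{se.moduli}

From now on $k$ is algebraically closed and the $x_i$ have degree one.

\subsection{}
Let $V$ be the span of the $x_i$. In the Grassmannian of $\binom n2$-dimensional spaces of relations in $V\otimes V$, let $\cM$ be the locally closed subscheme on which the degree-three part of the quadratic algebra is locally free of rank $\binom{n+2}3$.
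By Drinfeld's deformation principle \cite[Ch. 6]{PP}, its formal neighborhood at a Koszul algebra parametrizes the flat deformations of that algebra. We identify $G$ with the set of skew polynomial rings in $\cM$.

We call $q$ {\sf non-resonant} if none of the Laurent monomials
$$
x_ax_i^{-1}\quad(a\ne i)\qquad\hbox{and}\qquad x_ax_bx_i^{-1}x_j^{-1}\quad(i\ne j,\ \ a,b\notin\{i,j\})
$$
is central in $\TT$.

The tangent space to $G$ consists of the skew-symmetric matrices $\lambda$. For $w\in\Theta$ and $m$ outside the edge of $w$, let $\ell_{w,m}(\lambda)=\sum_j\lambda_{mj}w_j$, the differential of $\chi_m(w)$. Whenever we write a pair $(w,m)$ it is of this kind. For $\Sigma\subseteq\Theta$, let
$L_\Sigma$ be the common kernel of the $\ell_{w,m}$ with $w\in\Sigma$. We call $\Sigma$ {\sf closed} if every strictly larger subset of $\Theta$ has a strictly smaller $L$. Put
$$
F_\Sigma\;=\;L_\Sigma\times k^\Sigma\qquad\hbox{and}\qquad I_2\;=\;(\ve_w\ell_{w,m})\;\subseteq\;k[\lambda,\ve_w\;|\;w\in\Theta].
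$$
The ideal $I_2$ is homogeneous in each $\ve_w$. Its part of multidegree $\alpha$ is $\ve^\alpha$ times an ideal of $k[\lambda]$ that is generated by linear forms and depends only on the support of $\alpha$. Hence $I_2$ is radical. The irreducible components of its zero locus are the spaces $F_\Sigma$ with $\Sigma$ closed.

Let $T_\Sigma$ be the component through $q$ of the subgroup of $G$ defined by $\chi_m(w)=1$ for all $(w,m)$ with $w\in\Sigma$. Its tangent space is $L_\Sigma$. Apply Theorem \ref{thm.skew} to its generic point, and set the parameters outside $\Sigma$ equal to zero. This gives a point of $\cM$ with values in $k(T_\Sigma)[[\ve_\Sigma]]$. Let
$\cM_\Sigma$ be the Zariski closure of its $\GL(V)$-translates.

\begin{theorem}\label{thm.local}
Suppose $q$ is non-resonant.
\begin{enumerate}
\item \'Etale locally at $A_q$, $\cM$ is the product of $\mathbb A^{n^2-n}$ and a scheme whose tangent cone is defined by $I_2$. In particular, $\cM$ is reduced at $A_q$.
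\item The irreducible components of $\cM$ through $A_q$ are exactly the $\cM_\Sigma$ with $\Sigma$ closed, and
$$
\dim\cM_\Sigma\;=\;\dim L_\Sigma+|\Sigma|+n^2-n.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Step 1: equations.}
Near $G$, write the relations as $x_jx_i=\sum_{a\le b}c_{ij}^{ab}x_ax_b$ for $i<j$. Give $c_{ij}^{ab}$ the weight $e_a+e_b-e_i-e_j$, where $e_1,\ldots,e_n$ is the standard basis of $\ZZ^n$. The coordinates of weight zero are coordinates on $G$. The equations for $\cM$ vanish on $G$, and their linear part in the other
coordinates is, up to units, the Koszul differential \eqref{eq.Koszul} on 2-cochains.

In weight $e_a-e_i$, non-resonance and the identity $\chi_a=\chi_i$ show that $\chi_m\ne1$ for some $m\ne i$. So the complex for $\HH^*(A)$ is exact in that weight, and the 2-cocycles form a line tangent to the $\GL(V)$-orbit. In each such weight, set to zero one coordinate that is non-zero on this line. This defines a slice $\cN\subseteq\cM$, and
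$\cM$ is \'etale locally $\cN\times\mathbb A^{n^2-n}$.

Every other non-zero weight $w$ has a single coordinate. It is a cocycle at $q$ if and only if $\chi_m(w)=1$ whenever $w_m\ge0$. By non-resonance, this happens if and only if $w\in\Theta$. We call these coordinates $\ve_w$, scaled as in Theorem \ref{thm.skew}. The implicit function theorem expresses the remaining coordinates of non-zero weight on $\cN$ as elements of $(\ve)^2$.

Thus the completion of $\cO_{\cN,q}$ along $G$ is $\cO_{G,q}[[\ve]]/I$, where $I$ contains elements
$$
f_{w,m}\;=\;\big(1-\chi_m(w)\big)\ve_w+g_{w,m},\qquad g_{w,m}\in(\ve)^2.
$$
A change of basis congruent to 1 modulo $(\ve)^2$ moves each family from Theorem \ref{thm.skew} into $\cN$. On the family based at $q$, the first summand of $f_{w,m}$ is $O(\ve^3)$. Hence the quadratic part of $g_{w,m}$ vanishes at $q$. In other words, $g_{w,m}$ has order at least 3
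at the closed point. It follows that the ideal ${\rm in}(I)$ of initial forms contains $I_2$.

{\bf Step 2: the family attached to $\Sigma$.}
Fix a closed $\Sigma$, and write $T=T_\Sigma$ and $K=k(T)$. Split $G=T\times T'$ with $T'$ a subtorus. Among the functions $1-\chi_m(w)$ with $w\in\Sigma$, choose local coordinates $u_1,\ldots,u_c$ on $T'$. We regard $\cO_{G,q}[[\ve]]$ as a subring of $\cO_{T,q}[[u,\ve]]$.

The family that defines $\cM_\Sigma$ gives a continuous homomorphism $\phi:K[[u,\ve]]\to K[[\ve_\Sigma]]$ that kills $I$. Modulo $(\ve_\Sigma)^2$ it is the obvious projection. Its restriction to $K[[\ve_\Sigma]]$ is therefore an automorphism, and after composing with the inverse we may assume that this restriction is the identity.
We call the variables $u_a$, and $\ve_w$ for $w\notin\Sigma$, {\sf transverse}. Their images lie in $(\ve_\Sigma)^2$. The coefficients of these images may have poles at $q$, and we must bound them.

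{\bf Step 3: an estimate.}
For a polynomial $\sum c_\alpha\ve^\alpha\in K[\ve_\Sigma]$ that is homogeneous of degree $j$, put
$$
v\Big(\sum c_\alpha\ve^\alpha\Big)\;=\;j+\min_\alpha{\rm ord}_q(c_\alpha).
$$
This is additive on products. We claim that $v(\phi(\xi)_j)\ge2$ for every transverse variable $\xi$ and every $j$, where the subscript denotes the component of degree $j$. We use induction on $j$.

Let $w\notin\Sigma$. Since $\Sigma$ is closed, there is an $m$ such that $\rho=(1-\chi_m(w))|_T$ has order exactly one at $q$. Every term of $f_{w,m}-\rho\ve_w$ contains at least two of the variables $u$ and $\ve$. So the degree $j$ component of its image involves only components of degree less than $j$.
Each such term either has order at least 3 or is divisible by some $u_a\ve_w$. By induction, that component has $v\ge3$. Hence $v(\rho\,\phi(\ve_w)_j)\ge3$, and $v(\phi(\ve_w)_j)\ge2$.

Next let $u_a=1-\chi_m(w)$ with $w\in\Sigma$. Then $\ve_w\phi(u_a)_j=-\phi(g_{w,m})_{j+1}$. Since $g_{w,m}\in(\ve)^2$, the right-hand side involves only components of the $\phi(\ve_{w'})$ of degree at most $j$, and components of the $\phi(u_b)$ of degree less than $j$.
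These have already been estimated, and $g_{w,m}$ has order at least 3. So the right-hand side has $v\ge3$, and $v(\phi(u_a)_j)\ge2$. This proves the claim.

{\bf Step 4: conclusion.}
Suppose $f\in\cO_{G,q}[[\ve]]$ has order $r$ and $\phi(f)=0$. Let $f_0$ be obtained from $f$ by setting the transverse variables equal to zero. By Step 3, every component of $\phi(f-f_0)=-f_0$ has $v\ge r+1$. Hence the initial form of $f$ vanishes on $F_\Sigma$.

Let $I'\supseteq I$ be the intersection of the kernels of the maps $\phi$ for all closed $\Sigma$. Since $I_2$ is radical,
$$
I_2\;\subseteq\;{\rm in}(I)\;\subseteq\;{\rm in}(I')\;\subseteq\;I_2.
$$
This proves (1), and shows that $I=I'$. Thus $\cN$ is, near $q$, the union of the closures $\cN_\Sigma$ of our families. Each $\cN_\Sigma$ is irreducible and its tangent cone contains $F_\Sigma$.

An irreducible component of $\cN$ that contains $\cN_\Sigma$ has an equidimensional tangent cone, of which $F_\Sigma$ is a component. It therefore has dimension $\dim F_\Sigma$, and so equals $\cN_\Sigma$. This proves (2).
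\end{proof}

\section{Some exotic components}
\label{se.examples}

\subsection{}
Suppose first that $q_{ij}=-1$ for all $i\ne j$. For weights of degree zero, $\chi_m(w)=(-1)^{w_m}$. So $q$ is non-resonant, and $\Theta$ consists of all $2e_a-e_i-e_j$ with $a,i,j$ distinct. These weights are tangent to the
graded Clifford algebras, whose relations are $x_ix_j+x_jx_i=\sum_a\ve_{ij}^ax_a^2$. Theorem \ref{thm.local} gives all the components through this point, one for each closed subset of $\Theta$.

\subsection{}
We now twist this example. Let $n=s+4$ with $s\ge1$, and let $\zeta$ be a primitive cube root of unity. In $\FF_3^2$ put
$$
g_1=-g_3=(1,0),\qquad g_2=-g_4=(0,1),\qquad g_5=\cdots=g_n=0,
$$
and define $q_{ij}=-\zeta^{\det(g_i,g_j)}$ for $i\ne j$.

\begin{theorem}\label{thm.example}
The scheme $\cM$ has a generically reduced irreducible component through $A_q$ of dimension
$$
(n^2-1)+3\binom s3+5s+1.
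$$
The algebra at its generic point is a Koszul regular domain that is a finite module over its center and has PI degree $3\cdot2^{\lfloor n/2\rfloor}$.
\end{theorem}
\begin{proof}
For a weight $w$ of degree zero,
$$
\chi_m(w)\;=\;(-1)^{w_m}\zeta^{\det(g_m,g(w))}\qquad\hbox{where}\qquad g(w)=\sum_jw_jg_j.
$$
A Laurent monomial of degree zero with an odd exponent is therefore not central, and $q$ is non-resonant. The elements of $\Theta$ are the weights $w=2e_a-e_i-e_j$ such that $\det(g_m,g_a+g_i+g_j)=0$ for all $m\ne i,j$.

Unless $\{i,j\}$ is $\{1,3\}$ or $\{2,4\}$, those $g_m$ span $\FF_3^2$. It follows that $\Theta$ consists of
\begin{itemize}
\item three weights for each triple of distinct indices with $g_a+g_i+g_j=0$, namely $\{1,3,b\}$ and $\{2,4,b\}$ for $b\ge5$, and the triples contained in $\{5,\ldots,n\}$;
\item the four weights $2e_2-e_1-e_3$, $\;2e_4-e_1-e_3$, $\;2e_1-e_2-e_4$, and $2e_3-e_2-e_4$.
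\end{itemize}
Thus $|\Theta|=3\binom s3+6s+4$.

Let $\lambda\in L_\Theta$ and $b\ge5$. The triple $\{1,3,b\}$ gives $\lambda_{m1}=\lambda_{m3}=\lambda_{mb}$ for every $m$ outside it. The weight $2e_2-e_1-e_3$ gives $\lambda_{21}+\lambda_{23}=0$. Hence $\lambda_{21}=\lambda_{23}=\lambda_{2b}=0$, and the same holds after a cyclic permutation of
$1,2,3,4$. The weight $2e_1-e_3-e_b$ now gives $\lambda_{13}=0$, and similarly $\lambda_{24}=0$. Finally, $\lambda_{b'b}=\lambda_{b'1}=0$ for distinct $b,b'\ge5$. Thus $L_\Theta=0$. By Theorem \ref{thm.local}, $\cM_\Theta$ is a generically reduced component of the stated dimension.

The generic point of $\cM_\Theta$ comes from the family in Theorem \ref{thm.skew} based at $q$, which is centered by Lemma \ref{lem.frames}. So the generic algebra is finite over its center, and its center has the same Hilbert series as that of $A_q$. The Koszul resolution of the trivial module and its dual
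lift to the family, so the generic algebra is Koszul and regular. It is a domain by \cite{SZ}, and its PI degree is that of $A_q$.

The bicharacter defined by $q$ is the product of an alternating form of rank $2\lfloor n/2\rfloor$ over $\FF_2$ and one of rank 2 over $\FF_3$. Its radical has index $(3\cdot2^{\lfloor n/2\rfloor})^2$ in $\ZZ^n$, and this index is the square of the PI degree.
\end{proof}

\subsection{}
The weights in the first group are tangent to the twists $(C\otimes M_3(k))^\Gamma$, where $\Gamma=(\ZZ/3)^2$ and $C$ is a graded Clifford algebra whose relations are homogeneous when $x_i$ is given degree $g_i$. The other four weights
are not homogeneous for that grading, so they do not arise from this twisting.

Modulo change of basis, the component has at least 6 parameters when $n=5$, and at least 11 when $n=6$. Its generic member is not a graded Clifford algebra, because its PI degree is divisible by 3. All its members satisfy a polynomial identity, so it is not one of the components found in \cite{MPS}, and it contains none of the families in \cite{OF}.

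\end{document}
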